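\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\A{{\cal A}}
\def\HH{{\cal H}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\eps{\epsilon}
\def\ot{\otimes}
\def\Hom{\mathrm{Hom}}
\def\Tr{\mathrm{Tr}}
\def\Ad{\mathrm{Ad}}
\def\Aad{\A_{\rm ad}}
\def\Pf{\noindent{\em Proof:} }
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}

\title{Differential calculi of discrete spectral triples\\ and their Hopf symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We determine which first order differential calculi come from finite real spectral triples. For every finite quantum group we classify the equivariant triples and the covariant calculi which triples produce. A group algebra has a nonzero bicovariant calculus of this kind exactly when its conjugation representation misses an irreducible character. No effective classification exists for two-forms: whether a bicovariant second order calculus comes from a spectral triple is undecidable, already on one fixed cyclic group.

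\section{Introduction}

Spectral triples with a finite-dimensional Hilbert space are the simplest geometries in the sense of Connes \cite{Co}, and they describe the internal space in his approach to the Standard Model. Paschke and Sitarz \cite{PS} and Krajewski \cite{Kr} classified them by an integer matrix and the allowed blocks of the Dirac operator. \'Ca\'ci\'c \cite{Ca} extended this to all $KO$-dimensions, with or without orientability and Poincar\'e duality. Moduli of Dirac operators are studied in \cite{HP,Ca}.

These results start from the Hilbert space. They do not say which differential structures occur, or when these respect a Hopf algebra structure. In \cite{PS} it is shown that the one-forms have no center, and that no spectral triple gives a nonzero bicovariant calculus on $\C S_3$. Whether this no-go result reflects a general rule is left open there. Calculi have been represented by commutators on graphs \cite{DM,Re} and on quantum groups \cite{Sch}, but without imposing the full set of axioms.

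In this paper we complete the classification at the level of one-forms. For $*$-calculi in the setting of \cite{PS}, the center is the only obstruction, and every symmetry of the calculus which preserves a faithful trace lifts to the triple (Theorem \ref{t1}). For an arbitrary finite quantum group we find all equivariant triples (Theorem \ref{t2}) and all covariant calculi of triples (Theorem \ref{t3}). One would like to have the same for the whole differential algebra. We prove that this is impossible already in degree two (Theorem \ref{t5}).

\section{Finite Spectral Triples}

Let $\A$ be a finite-dimensional $C^*$-algebra, complex unless stated otherwise. We write $P_1,\dots,P_N$ for its minimal central projections, $p_i\le P_i$ for minimal projections and $V_i$ for the simple modules.

A {\em spectral triple} of $KO$-dimension $k\in\{0,2,4,6\}$ consists of a faithful unital $*$-representation $\pi$ on a finite-dimensional complex Hilbert space $\HH$, a grading $\gamma$ commuting with $\pi$, an odd selfadjoint operator $D$ and an antiunitary $J$, subject to the following conditions.
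\begin{itemize}
\item $JD=DJ$, $J^2=\kappa$ and $J\gamma=\kappa'\gamma J$, where $(\kappa,\kappa')$ is $(1,1)$, $(-1,-1)$, $(-1,1)$, $(1,-1)$ for $k=0,2,4,6$.
\item The right action $vb=\pi^0(b)v$, $\pi^0(b)=J\pi(b^*)J^{-1}$, commutes with all $\pi(a)$ and all $[D,\pi(a)]$.
\item {\em Orientability:} $\gamma$ lies in the image of $\A\ot\A^{\rm op}$.
\item {\em Poincar\'e duality:} the intersection form $q_{ij}=\Tr\,\gamma\pi(p_i)\pi^0(p_j)$ is nondegenerate.
\end{itemize}
The case considered in \cite{PS} is $k=0$. Since $\A\ot\A^{\rm op}$ is semisimple, orientability means that the two eigenspaces of $\gamma$ are {\em disjoint} bimodules, that is, they have no common simple summand. In particular, {\em an odd operator which commutes with both actions is zero.}

The universal one-forms $\Omega^1_u$ are the kernel of the multiplication $\A\ot\A\to\A$, with $da=1\ot a-a\ot1$. A {\em calculus} is a quotient $\Omega^1=\Omega^1_u/{\cal N}$ by a subbimodule. It is a {\em $*$-calculus} if ${\cal N}$ is stable under $(a\ot b)^*=b^*\ot a^*$. Its {\em center} consists of the one-forms which commute with $\A$. The center equals $\Hom_{\A\text{-}\A}(\A,\Omega^1)$, so it is zero exactly when $\A$ and $\Omega^1$ are disjoint.

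The operator $D$ extends $\pi$ to all universal forms by $\pi(da)=[D,\pi(a)]$. On $\Omega^1_u$ this reads $\pi(\sum a\ot b)=\sum aDb$. The differential algebra of the triple is
$$\Omega_D=\Omega_u/(\ker\pi+d\ker\pi),$$
where the kernel is taken in each degree separately. We call a calculus {\em spectral} if it equals $\Omega^1_D$, as a quotient of $\Omega^1_u$, for some spectral triple.

Suppose that a Hopf $*$-algebra $Q$ coacts on $\A$ by a $*$-homomorphism $a\mapsto a_{(0)}\ot a_{(1)}$. A calculus is {\em covariant} if ${\cal N}$ is a subcomodule for the diagonal coaction. A triple is {\em equivariant} (compare \cite{Si}) if $\HH$ carries a coaction $\delta v=v_{(0)}\ot v_{(1)}$ for which $D$ and $\gamma$ are colinear and
\begin{gather*}
\langle v_{(0)},w_{(0)}\rangle\, v_{(1)}^*w_{(1)}=\langle v,w\rangle1,\\
\delta(av)=a_{(0)}v_{(0)}\ot a_{(1)}v_{(1)},\qquad \delta(Jv)=Jv_{(0)}\ot v_{(1)}^* .
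\end{gather*}
The first condition says that the comodule is {\em unitary}. The other two imply $\delta(vb)=v_{(0)}b_{(0)}\ot v_{(1)}b_{(1)}$. For unitary comodules, orthogonal complements of subcomodules are subcomodules and adjoints of colinear maps are colinear.

We start with the necessary conditions. The statement about the center is due to \cite{PS}.

\begin{obs}\label{o1}
For a spectral triple over a real or complex algebra, $\Omega^1_D$ is a $*$-calculus without center. If $\A$ is complex and the triple is equivariant, then $\Omega_D$ is covariant in all degrees and the faithful trace $\Tr\circ\pi$ is invariant.
\end{obs}

\Pf We have $\pi(\omega^*)=\pi(\omega)^\dagger$. A central one-form is an odd operator commuting with both actions, so it vanishes.

In the equivariant case write $\delta e_j=\sum_i e_i\ot u_{ij}$ in an orthonormal basis. The matrix $u$ is unitary and commutes with $D\ot 1$. Hence $(\pi\ot{\rm id})\delta\omega=u(\pi(\omega)\ot1)u^*$ for every universal form $\omega$, and $\ker\pi$ is a subcomodule. So is $d\ker\pi$, because $d$ is colinear. In the orthonormal basis $Je_j$ the matrix of $\delta$ is $(u_{ij}^*)$, which is therefore unitary too. Thus
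$$\Tr\,\pi(a_{(0)})\,a_{(1)}=\sum_{i,j,l}\pi(a)_{jl}\,u_{ij}u_{il}^*=\Tr\,\pi(a)\,1.\eqno\square$$

\begin{thm}\label{t1}
Let $\Omega^1$ be a calculus on $\A$.
\begin{enumerate}
\item Let $k=0$ or $4$, and let $\A$ be real or complex. Then $\Omega^1$ is spectral if and only if it is a $*$-calculus without center. For complex $\A$ and $k=0$ one can arrange $\dim\HH=\dim\A+2\dim\Omega^1$ or, alternatively, $\det q=1$.
\item Let $k=0$ or $4$, let $\A$ be complex and let $Q$ coact on $\A$. Then $\Omega^1$ comes from an equivariant triple if and only if it is a covariant $*$-calculus without center and $\A$ has an invariant faithful trace.
\item Let $k=2$ or $6$, and let $\A$ be complex. Then $\Omega^1$ is spectral if and only if it is a $*$-calculus without center, $N$ is even, and $\Omega^1=0$ in case $N=2$.
\end{enumerate}
\end{thm}

The proof occupies the next two subsections.

\subsection{The Dirac operator}

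We use the operator $d+d^\dagger$ on functions and one-forms. For graphs it appears in \cite{Re}.

\begin{lem}\label{l1}
The conditions in parts 1 and 2 of Theorem \ref{t1} are sufficient.
\end{lem}

\Pf Choose a faithful trace $\tau$, invariant in the case of part 2. Give $\A$ the scalar product $\tau(a^*b)$ and $\A\ot\A$ the tensor product one. Left and right multiplications are then $*$-representations, and the involutions are antiunitary. Identify $\Omega^1$ with the orthogonal complement of ${\cal N}$ in $\Omega^1_u$, which is a $*$-stable subbimodule. For $m\ge1$ put
$$\HH=\A\oplus(\Omega^1)^{\oplus m},\qquad \gamma=1\oplus(-1),\qquad J=*\oplus(-*),\qquad D=d+d^\dagger,$$
where $d$ maps $\A$ to the first copy of $\Omega^1$. If $\A$ is real, we work with real Hilbert spaces, complexify at the end and extend $J$ antilinearly.

Clearly $J^2=1$, $J\gamma=\gamma J$, and $\pi^0$ is right multiplication. From $(da)^*=-d(a^*)$ we get $Jd=dJ$, and so $JD=DJ$. For $\omega\in\Omega^1_u$ let $\ell_\omega:\A\to\Omega^1$ send $x$ to the class of $\omega x$. The Leibniz rule gives
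$$\pi(\omega)=\ell_\omega+(\ell_{\omega^*})^\dagger .$$
Both terms commute with the right action, which proves the first order condition. If $\pi(\omega)=0$, then applying it to $1\in\A$ shows $\omega\in{\cal N}$. The converse holds because ${\cal N}^*={\cal N}$. Hence $\Omega^1_D=\Omega^1$.

The triple is orientable because $\A$ and $\Omega^1$ are disjoint. Its intersection form is $q'-mq''$, where $q'$ is diagonal with positive entries $\dim p_i\A p_i$ and $q''$ does not depend on $m$. The determinant is a polynomial in $m$ with nonzero constant term, so it is nonzero for some $m$. For complex $\A$ we have $q'=1$, and $m=2$ gives an odd determinant.

In part 2, the invariance of $\tau$ makes $\A$ and $\A\ot\A$ unitary comodules, and their coactions are compatible with the bimodule structures and the involutions. Therefore the complement of ${\cal N}$ is a subcomodule, and $d$ and $d^\dagger$ are colinear. The triple is equivariant.

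This settles $k=0$. For $k=4$, tensor with $\C^2$, equipped with the trivial coaction and an antiunitary of square $-1$. \hfill$\square$

\medskip
Orientability was the only place where the center mattered. Without that axiom, every $*$-calculus is obtained.

For $\A=\C$ regarded as a real algebra, $\Omega^1_u$ has no center. The resulting triple has $\gamma=-\pi(i)\pi^0(i)$, and $D$ links the fundamental representation with its conjugate. So the remarks in \cite[Sec.~2.3]{PS} which exclude such links have to be amended when both actions are of complex type.

\subsection{The intersection form}

For complex algebras there is much freedom in the choice of $q$.

\begin{lem}\label{l2}
Let $\Omega^1$ be a $*$-calculus without center. There is an integer $m\ge1$ with the following property. Let $q$ be a nondegenerate integer matrix, symmetric if $k=0$ and antisymmetric if $k=2,6$. Suppose that for each pair $i\ne l$ there is a column $j$ with
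$$q_{ij}q_{lj}<0,\qquad |q_{ij}|\ge m,\qquad |q_{lj}|\ge m .$$
Then $\Omega^1$ is the calculus of a triple of $KO$-dimension $k$ with intersection form $q$.
\end{lem}

\Pf Take $(\HH',D')$ from Lemma \ref{l1} and put $m=N\dim\HH'$. Let $K_j=\bigoplus_iV_i\ot\C^{|q_{ij}|}$, graded by the signs of the $q_{ij}$. For $i<l$ consider the left module $P_i\HH'\oplus P_l\HH'$ with the operator $P_iD'P_l+P_lD'P_i$. Embed it in $K_j$, where $j$ is a column belonging to the pair $i,l$. By the choice of $m$, the images can be made mutually orthogonal. Extending by zero, we get an odd selfadjoint operator $T_j$ on each $K_j$.

Put $\HH=\bigoplus_jK_j\ot\overline{V_j}$. On the summand $V_i\ot\C^{|q_{ij}|}\ot\overline{V_j}$ define $J(x\ot v\ot\bar y)$ to be $y\ot\bar v\ot\bar x$ if $i\le j$, and $\kappa$ times this if $i>j$. Let
$$D_L=\bigoplus_j T_j\ot1,\qquad D=D_L+JD_LJ^{-1}.$$
The first term commutes with the right action and the second with the left action. Thus all axioms hold, and $[D,a]=[D_L,a]$.

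On $P_i\Omega^1_uP_l$ with $i\ne l$, the kernel of $\pi$ is the same as for $D'$. On $P_i\Omega^1_uP_i$ the new $\pi$ vanishes. So does the old one, since $P_i\Omega^1P_i$ is a multiple of the bimodule $P_i\A$, and hence is zero. \hfill$\square$

\medskip
We can now finish the proof of Theorem \ref{t1}. For $k=0$ put $q_{il}=-m$ for $i\neq l$. Choose the diagonal entries one after another so that all leading principal minors equal $1$. Then $q$ is positive definite and $q_{11}=1$, so $q_{ll}>m^2$ for $l\ge2$. The column $j=l$ serves for the pair $i<l$, and $\det q=1$.

For $k=2,6$ the form $q$ is antisymmetric, so $N$ must be even. If $N=2$, each $\HH P_j$ has a single chirality. One-forms are odd and preserve $\HH P_j$, so they vanish. The zero calculus is obtained with $q_{12}=1$ and $D=0$.

Now let $N\ge4$ be even, and write $i\to j$ for $q_{ij}>0$. We need an orientation of the complete graph in which any two vertices are the ends of a directed path of length two. For $N=4$ take a directed triangle and a vertex pointing to its three corners. For $N\ge6$ take $i+1\to i$, and $i\to j$ for $j\ge i+2$. The pair $i<l$ is then joined through
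\begin{itemize}
\item $i+2$ or $i-1$, if $l=i+1$;
\item $i+1$, if $l=i+2$;
\item $i+4$ or $i-1$, if $l=i+3$;
\item $i+2$, if $l\ge i+4$.
\end{itemize}
The Pfaffian is a nonzero polynomial in the entries above the diagonal. It is therefore nonzero for some integer entries with these signs and with absolute values at least $m$. Lemma \ref{l2} applies. \hfill$\square$

\section{Hopf algebra symmetries}

From now on $\A$ is a finite quantum group, that is, a finite-dimensional Hopf $C^*$-algebra. We use the standard facts that $S^2={\rm id}$, that $S$ commutes with $*$, and that the Haar state $h$ is a faithful $S$-invariant trace \cite{VD}. Let $P$ be the minimal central projection with $aP=\eps(a)P$. It satisfies $S(P)=P$. Sweedler indices are written $\Delta a=a_1\ot a_2$.

Covariance and equivariance will refer to $\Delta$ as a right coaction. The left versions follow by flipping $\Delta$. The two-sided versions are those for $Q=\A\ot\A^{\rm cop}$, coacting by $a\mapsto a_2\ot(a_3\ot a_1)$.

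The {\em adjoint module} $\Aad\cong\bigoplus_jV_j\ot V_j^*$ is $\A$ with the action $a\cdot b=a_1bS(a_2)$. For a left module $E$, let $I(E)$ be the space $E\ot\A$ with the coaction ${\rm id}\ot\Delta$ and the bimodule structure
$$a(e\ot b)c=a_1e\ot a_2bc .$$
For the trivial module we get $I(\C)=\A$. By the fundamental theorem of Hopf modules \cite[1.9.4]{Mo}, every covariant bimodule is $I(E)$, where $E$ is its space of coinvariant elements with the action $e\mapsto a_1eS(a_2)$. Colinear maps which commute with the right action are of the form $T\ot1$.

\begin{lem}\label{l3}
The bimodules $I(E)$ and $I(F)$ are disjoint if and only if $\Hom_\A(E,F\ot\Aad)=0$.
\end{lem}

\Pf As a bimodule, $\A=\bigoplus_jV_j\ot\overline{V_j}$. Hence $I(E)=\bigoplus_j(E\ot V_j)\ot\overline{V_j}$. Disjointness therefore means that
$$\Hom_\A(E\ot V_j,F\ot V_j)\cong\Hom_\A(E,F\ot V_j\ot V_j^*)$$
vanishes for every $j$. \hfill$\square$

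\medskip
We shall also use the coinvariant elements $\omega(x)=x_1\ot S(x_2)$ of $\A\ot\A$. They satisfy
\begin{equation}\label{om}
a\,\omega(x)=\omega(a_1x)\,a_2,\qquad \omega(x)^*=\omega(S(x^*)).
\end{equation}
In particular $\omega(P)$ commutes with $\A$. So $\theta=\omega(1-P)=1\ot1-\omega(P)$ is a selfadjoint coinvariant one-form with $da=[\theta,a]$.

\subsection{Equivariant spectral triples}

\begin{thm}\label{t2}
For $k=0,4$, the equivariant spectral triples on $\A$ correspond bijectively, up to unitary equivalence preserving all structure, to the following data:
\begin{enumerate}
\item a graded finite-dimensional $*$-representation $E=E^+\oplus E^-$ such that $\Hom_\A(E^+,E^-\ot\Aad)=0$ and $[E^+]-[E^-]$ is invertible in the rational representation ring of $\A$;
\item an even antiunitary $j$ on $E$ with $j^2=\kappa$ and $jaj^{-1}=S(a^*)$;
\item an arbitrary odd selfadjoint operator $D_0$ on $E$.
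\end{enumerate}
The triple is $\HH=I(E)=E\ot L^2(\A,h)$ with
$$J(e\ot a)=a^*(je\ot1),\qquad D=D_0\ot1+J(D_0\ot1)J^{-1},$$
and it satisfies $\Tr\,\pi(a)=h(a)\dim\HH$. For $k=2,6$ there are no equivariant triples.
\end{thm}

\Pf Take an equivariant triple and write $\HH=I(E)$. For $e,f\in E$, unitarity gives $\langle e,fc_1\rangle c_2=\langle e,fc\rangle1$. Applying $h$, we find $\langle e,fc\rangle=\langle e,f\rangle h(c)$. Thus $\HH=E\ot L^2(\A,h)$ as a Hilbert space. The action on $E$ is a $*$-representation, because
$$\langle f,a_1eS(a_2)\rangle=\langle a_1^*fS(a_2^*),e\rangle .$$
The operators $\gamma$ and $J$ preserve $E$. The restriction $j$ of $J$ satisfies $j(a_1eS(a_2))=S(a_2^*)(je)a_1^*$, which is the relation $jaj^{-1}=S(a^*)$. The formula for $J$ follows from $J(ea)=a^*Je$.

By Lemma \ref{l3}, orientability is equivalent to the first condition on $E^\pm$. The proof of that lemma shows that $q$ is the matrix of left multiplication by $[E^+]-[E^-]$ in the basis $[V_j]$. So Poincar\'e duality is equivalent to the second condition. If $k=2,6$, then $j$ exchanges $E^+$ and $E^-$. The element $[E^+]-[E^-]$ then has dimension zero and cannot be invertible.

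The operator $D_L=\pi(\theta)$ is odd, selfadjoint and colinear, and it commutes with the right action. Hence $D_L=D_0\ot1$. Moreover $[D_L,a]=[D,a]$. The odd operator $D-D_L-JD_LJ^{-1}$ thus commutes with the left action. It commutes with $J$, hence with the right action too, and so it is zero.

Conversely, take the data 1--3 and define $J$ and $D$ by the formulas. Then
\begin{align*}
J^2(e\ot a)&=\kappa\,a_2S(a_1)e\ot a_3=\kappa\, e\ot a,\\
\langle J(e\ot a),J(f\ot b)\rangle&=\langle je\ot1,ab^*(jf\ot1)\rangle=h(ab^*)\langle f,e\rangle=\langle f\ot b,e\ot a\rangle .
\end{align*}
The relation $J(vb)=b^*Jv$ and the compatibility of $J$ with the coaction hold by definition. The comodule is unitary by the invariance of $h$. The functional $\Tr\circ\pi$ is invariant, as in Observation \ref{o1}, so it equals $(\dim\HH)\,h$. In particular $\pi$ is faithful. The axioms for $D$ hold since $D_0\ot1$ commutes with the right action.

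Finally, $\pi(\theta)-D_0\ot1$ is odd and commutes with both actions, so $D_0$ is recovered from $D$. An equivalence of equivariant triples is of the form $U\ot1$, where $U$ is an equivalence of the data. \hfill$\square$

\medskip
Thus for an equivariant triple the plain operator trace is already proportional to the Haar measure. The weight which \cite{PS} inserts for this purpose is not needed.

\subsection{Covariant differential calculi}

Let $z\in\A$ be the central projection for which $z\A$ is the annihilator of $\Aad$. It is the sum of those $P_i$ for which $V_i$ does not occur in $\Aad$. Since $\Aad$ is selfdual and contains the trivial module, $S(z)=z$ and $\eps(z)=0$.

For a projection $p$ with $\eps(p)=0$ we put
$$\Omega^1(p)=\Omega^1_u\big/\omega(L)\A,\qquad L=\A(1-P-p).$$
This is Woronowicz's description of covariant calculi by one-sided ideals \cite{Wo}. Antipode-invariant projections play the same role for quantum Cayley graphs \cite{Wa}. The new point below is the condition $p\le z$.

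\begin{thm}\label{t3}
Let $k=0$ or $4$. The covariant spectral calculi on $\A$ are exactly the $\Omega^1(p)$, where $p$ is a projection with
$$p\le z,\qquad S(p)=p .$$
Different projections give different calculi, and $\Omega^1(p)$ is bicovariant if and only if $\Delta p=\Delta^{\rm op}p$. Each of these calculi comes from an equivariant triple. Each bicovariant one comes from a two-sided equivariant triple, whose $\Omega_D$ is bicovariant in all degrees.
\end{thm}

\Pf By (\ref{om}), the map $x\ot a\mapsto\omega(x)a$ is an isomorphism of covariant bimodules $I(\A)\to\A\ot\A$, with inverse $x\ot y\mapsto x_1\ot x_2y$. It carries $I(\ker\eps)$ onto $\Omega^1_u$. Covariant subbimodules of $\Omega_u^1$ therefore correspond to left ideals $L\subset\ker\eps$. Such an ideal is $\A r$ for a unique projection $r=1-P-p$, and $\Omega^1(p)\cong I(\A p)$.

By (\ref{om}), this is a $*$-calculus exactly when $S(L^*)=L$. As $S(L^*)=\A S(r)$, this means $S(p)=p$. By Lemma \ref{l3} with $F=\C$, the center vanishes exactly when $\Hom_\A(\A p,\Aad)=p\cdot\Aad$ is zero, that is, when $p\le z$. Theorem \ref{t1} with $\tau=h$ and Observation \ref{o1} now give all claims except the criterion for bicovariance.

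The left coaction sends $\omega(x)$ to $x_1S(x_3)\ot\omega(x_2)$, and it commutes with the right coaction. So the calculus is bicovariant exactly when $L$ is a subcomodule for $\Ad(x)=x_1S(x_3)\ot x_2$.

If $\Delta r=\Delta^{\rm op}r$, then $r_1\ot r_2\ot r_3=r_2\ot r_3\ot r_1$, and so $\Ad(r)=1\ot r$. It follows that $\Ad(xr)=\Ad(x)(1\ot r)$, and $L$ is a subcomodule.

For the converse, note that $\omega$ is an isometry:
$$\langle\omega(x),\omega(y)\rangle=h(x_1^*y_1)\,h(x_2^*y_2)=h(x^*y).$$
Hence $\Ad$ is unitary. If $L$ is a subcomodule, the orthogonal projection $x\mapsto xr$ onto $L$ is colinear. Evaluating at $1$ gives $\Ad(r)=1\ot r$, whence
$$r_1S(r_4)\ot r_2\ot r_3=1\ot r_1\ot r_2 .$$
Multiplying the first factor on the right by the third, we get $r_1\ot r_2=r_2\ot r_1$.

The universal calculus is bicovariant, so this applies to $r=1-P$. Therefore $r=1-P-p$ is cocommutative exactly when $p$ is. \hfill$\square$

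\begin{obs}\label{o2}
There is a nonzero covariant spectral calculus on $\A$ if and only if $\Aad$ is not faithful. There is a nonzero bicovariant one if and only if some nonzero cocommutative element annihilates $\Aad$.
\end{obs}

For the first statement take $p=z$. For the second, the cocommutative elements of $z\A$ form an $S$-stable $*$-subalgebra, and we take its unit for $p$. These two projections give the largest calculi of each kind.

For example, if $g\ne1$ is a central group-like element, then $1-g$ is cocommutative and annihilates $\Aad$. Every semisimple complex Hopf algebra of prime power dimension greater than one has such an element \cite{Ma}. So all these finite quantum groups, among them the Kac--Paljutkin algebra, have nonzero bicovariant spectral calculi.

\subsection{Function algebras and group algebras}

For $\A=C(G)$ the adjoint module is trivial, so $z=1-P$. Every covariant $*$-calculus on a finite group is therefore spectral.

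For $\A=\C G$ all elements are cocommutative, and $\Aad$ is the conjugation representation of $G$. We obtain the general form of the no-go lemma of \cite{PS}.

\begin{lem}\label{l4}
The algebra $\C G$ has a nonzero bicovariant spectral calculus if and only if some irreducible character of $G$ is missing from the conjugation representation. In particular:
\begin{enumerate}
\item There is one whenever $G$ has a nontrivial center.
\item There is none for the symmetric groups $S_n$ with $n\ge3$.
\item For a nonabelian simple group there is one if and only if $G\cong PSU_n(r)$ with $n\ge3$ coprime to $2(r+1)$. The largest one then has rank $\bigl((r^n-r)/(r+1)\bigr)^2$ over $\C G$, and $\ker d=\C1$.
\end{enumerate}
\end{lem}

\Pf The criterion and part 1 follow from Observation \ref{o2}. For $n\ge3$, every irreducible character of $S_n$ occurs in the conjugation representation \cite{Fr}. The same is true for every nonabelian finite simple group except the unitary groups listed, where exactly one character, of degree $(r^n-r)/(r+1)$, is missing \cite{HZ,HSTZ}. In that case $z\A$ is the matrix algebra of this character. In $\Omega^1(z)=I(\A z)$ we have $dg=(1-g)z\ot g$. Since $G$ is simple, $gz\ne z$ for $g\ne1$, and so $\ker d=\C1$. \hfill$\square$

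\medskip
The smallest simple group which escapes the no-go statement is thus $PSU_3(3)$, of order $6048$.

\section{Two-forms}

\subsection{The exterior algebra}

A bicovariant calculus has a canonical prolongation, the exterior algebra of Woronowicz \cite{Wo}. Its two-forms are $\Omega^1\ot_\A\Omega^1/\ker(1-\sigma)$, where the braiding satisfies $\sigma(\eta\ot\eta')=\eta'\ot\eta$ for left invariant $\eta$ and right invariant $\eta'$. With respect to this prolongation, the no-go statement holds without exception.

\begin{thm}\label{t4}
Let $D$ be any selfadjoint operator in a finite-dimensional $*$-representation of a finite quantum group $\A$. If $\Omega^1_D$ is nonzero and bicovariant, then $\Omega^2_D$ differs from Woronowicz's two-forms as a quotient of $\Omega^2_u$.
\end{thm}

\Pf We saw that $\Ad(1-P)=1\ot(1-P)$. So $\theta$ is invariant on both sides, and $\theta\theta=0$ in the exterior algebra. Suppose that $\theta\theta=0$ in $\Omega^2_D$.

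Since $P\A$ is one-dimensional, $P\Omega^1_uP=0$. For a one-form $\nu\in\ker\pi$ this gives
$$0=d(P\nu P)=dP\,\nu P+P(d\nu)P-P\nu\,dP,$$
so $\pi(P(d\nu)P)=0$. It follows that $\pi(P\theta\theta P)=0$.

Now $\theta P=(1-P)\ot P$ and $P\theta=(\theta P)^*$. Therefore $\pi(\theta P)^\dagger\pi(\theta P)=0$, and $\pi(\theta P)=0$. As $\Omega^1_uP=\A\theta P$, we get $\Omega^1_DP=0$. But $\Omega^1_D$ is a free right module, so it is zero. \hfill$\square$

\subsection{Two-forms on a cyclic group}

We ask next which prolongations do occur. Let $\A=C(\Z_M)$, with minimal projections $P_g$. The module $\Omega^2_u$ has a basis of {\em paths}
$$[g,g',g'']=P_g\,dP_{g'}\,dP_{g''},\qquad g\ne g'\ne g'',$$
and $\pi[g,g',g'']=P_gDP_{g'}DP_{g''}$. A translation invariant $*$-subbimodule $R\subset\Omega^2_u$ defines a bicovariant second order calculus
$$\Omega(R)=\A\oplus\Omega^1_u\oplus\Omega^2_u/R .$$
It agrees with $\Omega_D$ up to degree two exactly when $\pi$ is injective on $\Omega^1_u$ and has kernel $R$ on $\Omega^2_u$.

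\begin{thm}\label{t5}
Let $W\subset\N=\{0,1,\dots\}$ be recursively enumerable. There are a prime $M$ and finitely many $\eta_i,\eta_i'\in\Omega^2_u$ over $C(\Z_M)$, with algebraic coefficients, such that the following holds. For every $n\in\N$, the span $R_n$ of the $\eta_i+n\eta_i'$ is a translation invariant $*$-subbimodule, and these statements are equivalent:
\begin{enumerate}
\item $n\in W$.
\item $\Omega(R_n)$ agrees with $\Omega_D$ up to degree two for some selfadjoint $D$ in some finite-dimensional $*$-representation.
\item The same holds for an equivariant spectral triple with $k=0$.
\end{enumerate}
\end{thm}

The plan of the proof is to use a fixed system of relations together with a small part which carries $n$. This follows the pattern of Fu, Miller and Slofstra's undecidability theorem for quantum correlations of constant size \cite{FMS}, although the construction is different.

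\subsubsection{Matrix equations}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Da}, there is an integer polynomial $F$ such that $W$ is the set of $m_0\in\N$ for which $F(m_0,m)=0$ is solvable in natural numbers $m=(m_1,m_2,\dots)$. Following Putnam, consider $(m_0+1)(1-F^2)-1$ and replace each variable by a sum of four squares. This gives an integer polynomial $\Phi$ in, say, $s$ variables with
$$W=\N\cap\Phi(\Z^s).$$
Let $\mu=\max(1,\deg\Phi)$. We force integrality by the usual weight theory of $\mathfrak{sl}_2$.

Consider square matrices $t,x,y$ and $h_i,e_i,f_i$ $(1\le i\le s)$ subject to the following equations. The matrix $t$ is selfadjoint and commutes with all $h_i,e_i,f_i$. Matrices with different indices $i$ commute. Finally,
\begin{gather*}
[h_i,e_i]=2te_i,\qquad [h_i,f_i]=-2tf_i,\qquad [e_i,f_i]=th_i,\\
x=t^\mu,\qquad y=t^\mu\,\Phi(h_1/t,\dots,h_s/t),
\end{gather*}
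where the last expression is read as a polynomial. Substitute for each unknown a sum of two new unitary unknowns, in particular
$$x=g_1+g_2,\qquad y=g_3+g_4 .$$
A {\em solution} is a tuple of unitary matrices, of any size, which satisfies the resulting equations. The equations do not involve $n$.

\begin{lem}\label{l5}
We have $n\in W$ if and only if there are a solution and a vector $v$ with $xv\ne0$ and $yv=nxv$.
\end{lem}

\Pf Such a $v$ has a nonzero component in an eigenspace of $t$ with an eigenvalue $\lambda\ne0$. On that eigenspace the $h_i/\lambda,\ e_i/\lambda,\ f_i/\lambda$ form commuting representations of $\mathfrak{sl}_2$. So the $h_i/\lambda$ are simultaneously diagonalizable with integer eigenvalues. Since $n$ is an eigenvalue of $\Phi(h/\lambda)$, it lies in $\Phi(\Z^s)$.

Conversely, let $n=\Phi(m_1,\dots,m_s)$. Take the tensor product of the $\mathfrak{sl}_2$-modules with highest weights $|m_i|$, and let $v$ be a vector of weight $(m_1,\dots,m_s)$. Multiply the standard generators by a small $\lambda>0$ and put $t=\lambda$. Then all the matrices have norm at most $2$. By the polar decomposition, each of them is a sum of two unitaries. \hfill$\square$

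\subsubsection{Graphs}

A {\em system} on a finite bipartite graph consists of finite-dimensional Hilbert spaces $K_u$ at the vertices and operators $D_{uw}=D_{wu}^\dagger:K_w\to K_u$ along the edges. A path $[u,w,u']$, with $u=u'$ allowed, is represented on $\bigoplus K_u$ by $D_{uw}D_{wu'}$. The {\em relation space} of the system consists of the linear combinations of such paths which are represented by zero. It is the direct sum of its parts with fixed endpoints.

We encode the equations by the familiar three-net attached to a multiplication table. In the free group on the unitary unknowns, choose a finite set $X$ which contains $1$, the generators and their inverses, and all initial segments of the words occurring in the equations. Each equation is then a linear relation among elements of $X$. Put
$$T=\{(a,b,c)\in X^3:\ ab=c\}.$$
By induction on word length, a map $\phi$ from $X$ to a unitary group with $\phi(a)\phi(b)=\phi(c)$ for all $(a,b,c)\in T$ is the restriction of a representation of the free group.

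Let $Y_0$ be the complete bipartite graph between $\{0,1,2\}$ and $T$. A solution on a space $K$ gives a {\em standard system} on $Y_0$. All its spaces equal $K$, and
$$D_{0\rho}=1,\qquad D_{1\rho}=b,\qquad D_{2\rho}=c\qquad\text{for }\rho=(a,b,c).$$
The paths $[2,\rho,1]$, $[1,\rho,0]$ and $[2,\rho,0]$ are then represented by $a$, $b$ and $c$.

Let $R^0$ be the intersection of the relation spaces of all standard systems. In each dimension the solutions form a real algebraic set defined over $\mathbb Q$, and its points with algebraic coordinates are dense \cite{BCR}. Hence $R^0$ has a basis with algebraic coefficients. Finitely many solutions suffice to cut out $R^0$. Their direct sum is a solution $\Sigma$ whose standard system has relation space exactly $R^0$.

Let $Y$ be $Y_0$ with one more vertex $\infty$, joined to the four vertices $\rho_i=(1,g_i,g_i)$. Let $R^Y_n$ be spanned by $R^0$, the elements
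\begin{gather}
[0,\rho_i,\infty]-[0,\rho_1,\infty],\qquad[\infty,\rho_i,\infty]-[\infty,\rho_1,\infty],\label{r1}\\
[u,\rho_3,\infty]+[u,\rho_4,\infty]-n\bigl([u,\rho_1,\infty]+[u,\rho_2,\infty]\bigr),\qquad u=1,2,\label{r2}
\end{gather}
and the same elements with all paths reversed.

\begin{lem}\label{l6}
The space $R^Y_n$ is the relation space of a system on $Y$ if and only if $n\in W$. In that case the system can be chosen with all $D_{uw}\ne0$.
\end{lem}

\Pf Let $n\in W$. Take the direct sum of four solutions:
\begin{itemize}
\item the solution $\Sigma$;
\item the solution of Lemma \ref{l5}, with its vector $v$;
\item two one-dimensional solutions in which $t,x,y,h_i,e_i,f_i$ are zero and $(g_1,\dots,g_4)$ equals $(1,-1,1,-1)$ and $(1,-1,-1,1)$, respectively.
\end{itemize}
Extend its standard system by $K_\infty=\C$ and $D_{\rho_i\infty}=\hat v$ for all $i$, where $\hat v=(0,v,1,1)$. We compute the relations for each pair of endpoints.

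If both endpoints lie in $Y_0$, there is at most one new path, namely $[\rho_i,\infty,\rho_j]$. It vanishes on $\Sigma$. So the old part of any relation vanishes on $\Sigma$ and hence lies in $R^0$. The new path then has coefficient zero, because $\hat v\hat v^\dagger\ne0$.

For the endpoints $(0,\infty)$, and again for $(\infty,\infty)$, all four paths give the same nonzero operator. This yields (\ref{r1}). For the endpoints $(u,\infty)$ with $u=1,2$, a relation reads $\sum c_ig_i\hat v=0$. The one-dimensional solutions force $c_1=c_2$ and $c_3=c_4$. The remaining condition is $(c_1+nc_3)xv=0$, which yields (\ref{r2}). The other endpoints follow by taking adjoints.

Conversely, take a system with relation space $R^Y_n$. For $u\in Y_0$, the operator $Z_u=D_{uw}D_{wu}$ does not depend on the neighbour $w\in Y_0$, since this holds in all standard systems. Therefore $D_{uw}Z_w=Z_uD_{uw}$. In the polar decomposition $D_{uw}=Z_u^{1/2}U_{uw}$, the partial isometry $U_{uw}=U_{wu}^\dagger$ maps $K'_w=(\ker Z_w)^\perp$ unitarily onto $K'_u$. Moreover
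$$D_{uw}D_{wu'}=Z_uU_{uw}U_{wu'} .$$
Thus the relations in $R^0$ hold for the $U_{uw}$ as well. In particular, for $\rho=(a,b,c)$ the unitaries
$$A_a=U_{2\rho}U_{\rho1},\qquad B_b=U_{1\rho}U_{\rho0},\qquad C_c=U_{2\rho}U_{\rho0}$$
depend only on $a$, $b$ and $c$, respectively, and $A_aB_b=C_c$.

The triples $(a,1,a)$ and $(1,a,a)$ give $A_aB_1=C_a=A_1B_a$. Hence $A_aB_b=C_c$ becomes $B_aB_1^{-1}B_b=B_c$. So the unitaries $\phi(b)=B_1^{-1}B_b$ on $K_0'$ satisfy $\phi(a)\phi(b)=\phi(c)$ on $T$. If $\sum_b c_b\,b=0$ is one of our equations, then $\sum_b c_b\,[1,(1,b,b),0]$ lies in $R^0$, and so $\sum_b c_b\,\phi(b)=0$. Therefore $\phi$ is a solution.

By (\ref{r1}), the map $v=U_{0\rho_i}D_{\rho_i\infty}:K_\infty\to K_0'$ does not depend on $i$. We have
$$D_{1\rho_i}D_{\rho_i\infty}=Z_1^{1/2}B_1\,\phi(g_i)\,v,$$
and $Z_1^{1/2}B_1$ is injective on $K_0'$. So (\ref{r2}) gives $yv=nxv$. Also $xv\ne0$, since $[1,\rho_1,\infty]+[1,\rho_2,\infty]$ is not in $R^Y_n$. Applying Lemma \ref{l5} to a suitable vector in the range of $v$, we get $n\in W$. \hfill$\square$

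\subsubsection{The spectral triple}

We now prove Theorem \ref{t5}. Identify the vertices of $Y$ with $2,4,\dots,2^\ell\in\Z_M$, where $M>2^{\ell+1}$ is prime. The differences $u-w$ for $u\ne w$ are pairwise distinct modulo $M$, and $u\neq-w$ for all vertices $u,w$. Hence a path in $\Z_M$ is a translate of a path of $Y$ in at most one way.

Let $R_n$ be spanned by all translates of $R^Y_n$ and by all paths $[g,g',g'']$ with $g\ne g''$ which are not translates of paths of $Y$. It is a translation invariant $*$-subbimodule of the required form. Its intersection with the span of the paths of $Y$ is $R^Y_n$.

Statement 3 obviously implies statement 2. If statement 2 holds, then $K_u=P_u\HH$ and $D_{uw}=P_uDP_w$ form a system on $Y$ with relation space $R^Y_n$. So $n\in W$ by Lemma \ref{l6}.

Now let $n\in W$, and take the system from Lemma \ref{l6}. It is an $\A$-module with a selfadjoint operator. Choose $\chi:\Z_M\to\{\pm1\}$ with $\chi(-g)=\chi(g)$ and $\chi(0)=1$ which gives the bipartition on $Y$. Consider a pair $\pm c$ of nonzero residues which is not a difference along an edge of $Y$. Since $M$ is prime and $\chi$ is not constant, there is a $g$ with $\chi(g)\ne\chi(g+c)$. For each such pair add one {\em segment}: two one-dimensional modules at $g$ and $g+c$, with the operator which exchanges them. Call the resulting module $E_1$, and put
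$$E=E_1\oplus\overline{E_1}\oplus\C^m .$$
Here $\overline{E_1}$ is the conjugate space placed at the opposite points, $\C^m$ is placed at $0$, and $m>2\dim E_1$. Grade $E$ by $\chi$. Let $D_0$ be the given operator on $E_1$ and zero on the rest. Let $j$ exchange the first two summands and conjugate the third.

The modules $E^+$ and $E^-$ have disjoint supports and $\Aad$ is trivial. The matrix of multiplication by $[E^+]-[E^-]$ is strictly diagonally dominant, hence invertible. So Theorem \ref{t2} gives an equivariant triple.

The representation of forms is computed with $D_0\ot1$. It is the direct sum of all translates of the representation on $(E,D_0)$. Every $P_gDP_{g'}$ with $g\ne g'$ is nonzero, by an edge or by a segment. So $\pi$ is injective on $\Omega^1_u$.

Each path of length two is nonzero on at most one translated copy of the system or of a segment. On a translate of the system, the relations are the corresponding translate of $R^Y_n$. On a translated segment $\{g,g'\}$, only $[g,g',g]$ and $[g',g,g']$ are nonzero, and they are linearly independent. All remaining paths have distinct endpoints and vanish. The kernel of $\pi$ on $\Omega^2_u$ is therefore $R_n$. \hfill$\square$

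\begin{obs}
There is a prime $M$ such that no algorithm decides whether a bicovariant second order calculus on $C(\Z_M)$, given with algebraic coefficients, comes from a spectral triple with $k=0$. The least dimension of a triple which realizes $\Omega(R_n)$, when there is one, is not bounded by any computable function of $n$.
\end{obs}

Indeed, take a nonrecursive $W$. In a given dimension, statement 2 of Theorem \ref{t5} is a first order sentence over $\R$, and so it is decidable by Tarski's theorem \cite{BCR}. A computable bound would therefore decide $W$.

\section{Conclusions}

At the level of one-forms, the axioms of \cite{PS} exclude a $*$-calculus only if it has a center. For a finite quantum group this single obstruction is measured by the adjoint module. The no-go result for $\C S_3$ holds because every irreducible representation of $S_3$ occurs in the conjugation representation. It extends to the larger symmetric groups and to most simple groups, but it fails for groups with a center and for one family of unitary groups.

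For two-forms the picture is different. The exterior algebra of Woronowicz never occurs for a nonzero calculus, and the prolongations which do occur on a fixed finite set of points can encode any recursively enumerable set. A first order calculus needs a Hilbert space of dimension at most $\dim\A+2\dim\Omega^1$, whereas for second order calculi there is no computable bound.

We have not treated real algebras in $KO$-dimensions $2$ and $6$, nor nonsemisimple algebras. The proof of Theorem \ref{t5} gives no useful bound on $M$, and the fixed space $R^0$ is shown to exist but is not computed. It would be interesting to know for how few points the two-forms can still be classified.

\end{document}
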